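\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\title{Wasserstein distance between marginals\\[2mm] of random walks and of Lévy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{result*}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We solve Kolmogorov's problem of uniform infinitely divisible approximation for the Wasserstein distance of every order $p\ge1$. A sum of $n$ i.i.d. random variables with a finite $p$th moment can be coupled with a marginal of a Lévy process with relative $L^p$-error of order $n^{-\gamma(p)}$, where $\gamma(p)=\min\{\frac16+\frac1{2p},\frac1p\}$. The constant depends only on $p$, and the rate is attained by binomial laws. For summands that are not identically distributed we obtain the optimal bound in the quadratic distance.
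\end{abstract}

\section{Introduction}

Lévy processes are used to model quantities that are really sums of many small independent contributions. The classical justification is Khinchin's theorem: the limit laws of such sums are infinitely divisible, that is, they are marginals of Lévy processes \cite{GK}. Mariucci and Reiß \cite{MR} bound the Wasserstein distance $\Wi_p$ between two such marginals in terms of the Lévy characteristics, and Autran \cite{Autran} has recently found a sharp modulus of continuity for $\Wi_1$. Here we study the question that precedes the comparison of two Lévy models: how far, in Wasserstein distance, can a sum of independent random variables be from \emph{every} Lévy marginal?

For the uniform distance between distribution functions this is Kolmogorov's problem \cite{Kol}. Let $\D$ be the class of infinitely divisible laws on $\R$ and $F^n$ the $n$-fold convolution of $F$. Kolmogorov discovered that $F^n$ approaches $\D$ at a rate that does not depend on $F$. After work of Prokhorov \cite{Pro}, Meshalkin \cite{Mes} and others, the exact rate was found by Arak.

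\begin{theorem}[\cite{Arak,AZ}]
There are absolute constants $c,C>0$ such that for all $n\geq1$
\[cn^{-2/3}\le\sup_F\inf_{D\in\D}\sup_x\big|F^n((-\infty,x])-D((-\infty,x])\big|\le Cn^{-2/3}.\]
\end{theorem}

The answer depends on the metric. In total variation there is no uniform convergence at all \cite{Z91}. For summands with different laws, the optimal bound in the Lévy metric is due to Zaitsev and Arak \cite{ZA}. We refer to \cite{AZ,CN} for the history.

These metrics are bounded and do not control the cost of moving mass over long distances. The known Wasserstein bounds mostly concern a fixed target, above all the Gaussian law \cite{Rio,Bob,DMR,Z25}. Their rates require moments of order higher than $p$ and cannot be uniform in $F$, as Bernoulli summands with parameter $1/n$ show. To our knowledge, the rate in Kolmogorov's problem was not known for any Wasserstein distance. Theorem \ref{teo:iid} determines it for all of them.

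\begin{result*}
Let $p\in[1,\infty)$ and let $S_n$ be a sum of $n$ i.i.d. random variables with a finite $p$th moment. Then
\[\inf_{D\in\D}\Wi_p(S_n,D)\le C_p\,n^{-\gamma(p)}\,\|S_n-\E S_n\|_{L^p},\qquad
\gamma(p)=\begin{cases}\frac16+\frac1{2p},&1\le p\le3,\\[1mm] \frac1p,&p\ge3.\end{cases}\]
For every $p$ the order $n^{-\gamma(p)}$ is optimal.
\end{result*}

Nothing is assumed beyond the moment needed to define the distance. Lattice laws, singular laws and, for $p<2$, laws of infinite variance are all covered. Arak's exponent $2/3$ persists only for $p=1$. The quadratic distance has exponent $5/12$, and the regime changes at $p=3$.

As an illustration, consider the binomial law with mean $m$, which is also the extremal case for the uniform distance \cite{Mes,Pre}. The Poisson approximation misplaces a fraction $m/n$ of the mass, because its variance is too large. An infinitely divisible law on $\Z$ can have variance smaller than its mean only if it has a positive integer drift. Compensating this drift changes the fourth cumulant by an amount of order one and misplaces a fraction $m^{-2}$ of the mass. The two errors balance at $m=n^{1/3}$. Repairing a smooth error of size $\varepsilon$ on the lattice costs about $\varepsilon\sqrt m$ in $\Wi_p^p$. After normalisation, $m=n^{1/3}$ gives the first branch of $\gamma$ and $m=1$ gives the second. The main work is to prove that no law is worse than these two.

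The method also applies to triangular arrays, where it gives a sharp quantitative form of Khinchin's theorem (Theorem \ref{teo:array}).

\begin{result*}
Let $S$ be a sum of independent random variables, each of variance at most $\sigma^2$, and let $s^2=\var S$. Then
\[\inf_{D\in\D}\Wi_2(S,D)\le C\,s^{1/6}\sigma^{5/6},\]
and the exponent $5/6$ is optimal.
\end{result*}

The difficulty is arithmetic. The characteristic function of $S_n$ may return close to modulus one at high frequencies, and a good approximation has to follow all these returns. We therefore use only drifts and jumps that are integer combinations of values of the summands, up to a harmless Gaussian factor. These values are selected by a maximal inequality (Lemma \ref{lemma:max}), which takes the place of the structure theorems in Arak's proof. Arak's theorem itself is not used.

Several ingredients are classical. Splitting a summand into a frequent and a rare part goes back to \cite{Kol,IP}, and translated compound Poisson approximations of the binomial law to \cite{Mes,Pre}. Sums of level sets of the Lévy exponent are used as in Halász \cite{Hal}, and one step is a simple case of Kesten's concentration inequality \cite{Kes}. Our proofs rely on the order of the real line, and we do not treat higher dimensions.

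Section 2 collects facts on Wasserstein distances and reduces them to Fourier estimates. Section 3 constructs the approximations for bounded summands. Section 4 contains the two main results and the lower bounds.

\section{Preliminaries}

\subsection{The Wasserstein distances}

Products and powers of measures are convolutions. We write $\bar F$ for the reflection of $F$, $\hat F(z)=\int e^{izx}F(dx)$, and $e(\nu)$ for the compound Poisson law with transform $\exp\int(e^{izx}-1)\nu(dx)$. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Constants depend only on $p$ and on the constants implicit in the hypotheses. The letter $c$ denotes a small positive constant that may change from line to line.

For laws $P,Q$ with finite $p$th moments, $\Wi_p(P,Q)$ is the infimum of $\|X-Y\|_{L^p}$ over all $X\sim P$, $Y\sim Q$. It is attained by the quantile coupling. It is a metric, it is homogeneous under dilations, and it does not increase when both laws are convolved with the same law; see \cite[Section 2.1]{MR}. Put
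\[\Delta_p(P)=\inf_{D\in\D}\Wi_p(P,D),\qquad M_p(P)=\|X-\E X\|_{L^p},\quad X\sim P.\]
Since $\D$ is closed under convolution,
\begin{equation}\label{eq:peel}
\Delta_p(P)\le\Wi_p(P,QD)+\Delta_p(Q)\qquad\text{for all }D\in\D.
\end{equation}
Also $\Delta_p(P)\le M_p(P)$. We may and do assume throughout that $n$ exceeds a large constant.

\subsection{Wasserstein distances in the central limit theorem}

\begin{theorem}[\cite{Rio} for $p\le2$; {\cite[Theorem 1.1]{Bob}}]\label{teo:rio}
Let $p\geq1$ and let $\xi_i$ be independent and centred with $s^2=\sum_i\E\xi_i^2>0$. Then
\[\Wi_p\Big(\sum_i\xi_i,\No(0,s^2)\Big)\lesssim\Big(s^{-2}\sum_i\E|\xi_i|^{p+2}\Big)^{1/p}.\]
In particular, the distance is $\lesssim b$ if $|\xi_i|\le b$ for all $i$.
\end{theorem}

We also use the inequalities of Berry--Esseen, Rosenthal and Marcinkiewicz--Zygmund, and Esseen's bound
\begin{equation}\label{eq:esseen}
\mathcal C(H,\ell):=\sup_xH([x,x+\ell])\lesssim\ell\int_{|u|\le1/\ell}|\hat H(u)|\,du
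\end{equation}
for the concentration function; see \cite{Pet}.

\subsection{Laws with small jumps}

\begin{definition}
A law $P$ is \emph{$b$-fine} if $P=F_1\cdots F_N\,\delta_a\,e(\nu)$, where each $F_i$ is carried by an interval of length $b$ and $\nu$ by $[-b,b]$. With such a representation we associate
\[\Pi_P=\frac12\sum_iF_i\bar F_i+\nu,\qquad\rho_P(u)=\int(1-\cos uy)\,\Pi_P(dy),\qquad\beta_P=\int|y|^3\,\Pi_P(dy).\]
\end{definition}

Note that $\var P=\int y^2\Pi_P(dy)$. The function $\sqrt{\rho_P}$ is even and subadditive, because $\sqrt{2\rho_P(u)}$ is the $L^2(\Pi_P)$-norm of $e^{iuy}-1$.

From now on $z$ denotes $u+i$ or $u-i$ with $u\in\R$, and integrals in $u$ are summed over both signs. Put
\[\langle y\rangle_u=\dist(uy,2\pi\Z)+|y|.\]
Then $|e^{\pm izy}-1|\lesssim\langle y\rangle_u$ for $|y|\lesssim1$, and $\int\langle y\rangle_u^2\,\Pi_P(dy)\lesssim\var P+\rho_P(u)$.

\begin{lemma}\label{lemma:tilt}
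Let $P$ be $b$-fine with mean $\mu$, where $b\lesssim1$ and $\var P\lesssim1$. For $|\lambda|\lesssim1/b$, the tilted law $P_\lambda(dx)\propto e^{\lambda x}P(dx)$ is $b$-fine and $\Pi_{P_\lambda}\asymp\Pi_P$. Moreover,
\[|e^{-iz\mu}\hat P(z)|\lesssim e^{-c\rho_P(u)}.\]
\end{lemma}
\begin{proof}
Tilting multiplies each $F_i$, and $\nu$, by a density between $e^{-|\lambda|b}$ and $e^{|\lambda|b}$. This gives the first claim. In particular $\var P_\lambda\lesssim1$ for $|\lambda|\le1$, so that $\int e^{\pm(x-\mu)}P(dx)\lesssim1$. Finally, $|\hat F_i(u)|\le\exp(-\frac12(1-|\hat F_i(u)|^2))$ gives $|\hat P(u)|\le e^{-\rho_P(u)}$, and we apply this to $P_{\pm1}$.
\end{proof}

\subsection{Wasserstein and Fourier distances}

For fine laws $P,Q$ with the same mean $\mu$, define
\begin{gather*}
\|P-Q\|=\int e^{|x-\mu|/2}\big|P((-\infty,x])-Q((-\infty,x])\big|\,dx,\\
E_{P,Q}(z)=\big|e^{-iz\mu}(\hat P(z)-\hat Q(z))\big|.
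\end{gather*}
The Cauchy--Schwarz inequality and Plancherel's identity on the lines $\operatorname{Im}z=\pm1$ give
\begin{equation}\label{eq:planch}
\|P-Q\|^2\lesssim\int\frac{E_{P,Q}(z)^2}{|z|^2}\,du.
\end{equation}
We shall often bound $E_{P,Q}$ by combining Lemma \ref{lemma:tilt} with
\begin{equation}\label{eq:exp}
|e^a-e^{a'}|\le\dist(a-a',2\pi i\Z)\max(|e^a|,|e^{a'}|).
\end{equation}

\begin{lemma}\label{lemma:quantile}
Let $P,Q$ be $b$-fine with the same mean, and put $\varepsilon=\|P-Q\|$. Then $\Wi_p(P,Q)^p\lesssim\varepsilon$. If in addition $\var P\asymp\var Q\asymp1$ and $\beta=\beta_P\vee\beta_Q$, then $\beta\lesssim b$ and
\[\Wi_p(P,Q)^p\lesssim(\beta+b^2+\varepsilon)^{p-1}\varepsilon.\]
\end{lemma}
\begin{proof}
Let the mean be zero and let $\Phi$ be the standard normal distribution function. Denote by $x_P(t),x_Q(t)$ the quantiles at level $\Phi(t)$, and by $J(t)$ the interval between them. Then $\Wi_p^p=\int|J(t)|^p\Phi(dt)$, and Fubini's theorem gives
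\begin{equation}\label{eq:fubini}
\int\int_{J(t)}e^{|x|/2}\,dx\,\Phi(dt)=\varepsilon.
\end{equation}
Since $|J|^p\lesssim\int_J|x|^{p-1}dx$ for any interval $J$, the first claim follows. For the second we may therefore assume that $b$ is small. The bound $\beta\lesssim b$ is clear.

We first apply Cramér's tilting argument. Let $s^2=\var P$ and $L(\lambda)=\log\int e^{\lambda x}P(dx)$, with $0\le\lambda\le c/b$. By Lemma \ref{lemma:tilt}, $|L'''|\lesssim\beta$. By the same lemma and the Berry--Esseen inequality, which extends to compound Poisson factors by passing to the limit, $P_\lambda$ is within $O(\beta)$ of a normal law in the uniform distance. With $y=\lambda\sqrt{L''(\lambda)}=\lambda s+O(\beta\lambda^2)$ this yields
\begin{align*}
P((L'(\lambda),\infty))&=e^{L(\lambda)-\lambda L'(\lambda)}\big(e^{y^2/2}(1-\Phi(y))+O(\beta)\big)\\
&=(1-\Phi(\lambda s))\,e^{O(\beta(1+\lambda)^3)}.
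\end{align*}
Now $L'(\lambda)=\lambda s^2+O(\beta\lambda^2)$, and the hazard rate of $\Phi$ at $y\geq0$ is of order $1+y$. Treating the left tail in the same way, we obtain
\[|x_P(t)-st|\lesssim\beta(1+t^2)\qquad\text{for }|t|\le c/b,\]
and likewise for $Q$. The two standard deviations differ by $O(\varepsilon)$.

Hence, for $|t|\le c/b$, we have $|J(t)|\lesssim(\beta+\varepsilon)(1+t^2)$, and $|t|\lesssim1+|x|$ for all $x\in J(t)$. Thus
\[|J(t)|^p\lesssim(\beta+\varepsilon)^{p-1}\int_{J(t)}(1+x^2)^{p-1}dx.\]
For $|t|>c/b$, monotonicity of the quantiles gives $|x|\gtrsim1/b$ on $J(t)$, so that
\[|J(t)|^p\lesssim\int_{J(t)}|x|^{p-1}dx\lesssim b^{2(p-1)}\int_{J(t)}|x|^{3(p-1)}dx.\]
We conclude by \eqref{eq:fubini}.
\end{proof}

\section{Approximation of sums of bounded random variables}

\subsection{A maximal inequality}

Let $\tau$ be small and let $P$ be $C\tau$-fine with $\var P\asymp1$. Write $\rho=\rho_P$ and fix a sufficiently small constant $c_0$. We call $u$ a \emph{low} frequency if $|u|\le c_0/\tau$, and a \emph{high} frequency otherwise. We have $\rho(u)\lesssim u^2$ everywhere and $\rho(u)\asymp u^2$ at low frequencies. At high frequencies $\rho$ may vanish again. Define
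\[\Theta(u)=(1+\rho(u))(1+\tau|u|)^{1/16},\qquad\Gamma(y)=\sup_{u\in\R}\frac{\langle y\rangle_u^2}{\Theta(u)^2}.\]
The next lemma shows that the returns of $\rho$ are rare, and that a typical jump has a small phase at all of them simultaneously.

\begin{lemma}\label{lemma:max}
For every fixed $c>0$,
\begin{equation}\label{eq:high}
\int_{|u|>c_0/\tau}e^{-c\rho(u)}\Theta(u)^8\,\frac{du}{u^2}\lesssim\tau^2.
\end{equation}
Moreover, $\int\Gamma(y)\,\Pi_P(dy)\lesssim1$.
\end{lemma}
\begin{proof}
Let $I$ be an interval of length $c_0/\tau$ and let $L\ge1$. If $u,u'\in I$ satisfy $\rho(u),\rho(u')\le L^2$, then $\rho(u-u')\le4L^2$, hence $|u-u'|\lesssim L$. Therefore
\begin{equation}\label{eq:level}
|\{u\in I:\rho(u)\le L^2\}|\lesssim L.
\end{equation}
It follows that $\int_Ie^{-c\rho}(1+\rho)^8du\lesssim1$. Summing over consecutive intervals bounds the left side of \eqref{eq:high} by $C\tau^2\sum_{j\geq1}j^{-3/2}$.

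For $K,L\in\{1,2,4,\dots\}$ and $t=1,\dots,17$, put
\[B_t=\{v:|v|\le tK/\tau,\ \rho(v)\le t^2L^2\}.\]
Then $B_1+B_t\subset B_{t+1}$ and $|B_1|\gtrsim1$, while $|B_{17}|\lesssim KL$ by \eqref{eq:level}. Hence some $t\le16$ satisfies $|B_{t+1}|\lesssim(KL)^{1/16}|B_t|$. Averaging $\langle y\rangle_u\le\langle y\rangle_v+\langle y\rangle_{u+v}$ over $v\in B_t$ gives
\[\sup_{u\in B_1}\langle y\rangle_u^2\le\frac4{|B_t|}\int_{B_{t+1}}\langle y\rangle_v^2\,dv.\]
The $\Pi_P$-integral of the right side is $\lesssim L^2(KL)^{1/16}$. Every $u$ belongs to $B_1$ for some pair $K,L$ with $L^4K^{1/8}\lesssim\Theta(u)^2$. Thus
\[\int\Gamma\,d\Pi_P\lesssim\sum_{K,L}L^{-4}K^{-1/8}L^2(KL)^{1/16}\lesssim1.\qedhere\]
\end{proof}

\subsection{Replacing rare values by jumps}\label{sec:rare}

Consider laws $F_i=(1-q_i)U_i+q_iV_i$, $i=1,\dots,N$, with $q=\max_iq_i\le\frac12$. Put
\begin{equation}\label{eq:PQ}
m=\sum_iq_i,\qquad\nu=\sum_iq_iV_i\bar U_i,\qquad P=\prod_iF_i,\qquad Q=e(\nu)\prod_iU_i.
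\end{equation}
A jump of $e(\nu)$ adds a rare value and subtracts an independent frequent one. The laws $F_i$ and $H_i=U_i\,e(q_iV_i\bar U_i)$ have the same mean. Let $\rho=\rho_P$. Expanding $F_i\bar F_i$, and applying the triangle inequality for $|e^{iux}-e^{iuy}|$ to the term $V_i\bar V_i$, we see that $\rho_{H_i}\asymp\rho_{F_i}$. We also have $\var H_i\asymp\var F_i$ and $\nu\le4\Pi_P$.

\begin{lemma}\label{lemma:rare}
Suppose that all $F_i$ are carried by $[-2\tau,2\tau]$ with $\tau\le1$, and that $\var P\lesssim1$.
\begin{enumerate}[(1)]
\item $E_{P,Q}(z)\lesssim qe^{-c\rho(u)}$. In particular, $\|P-Q\|\lesssim q$.
\item Suppose also that $\tau$ and $1/(n\tau^2)$ are small, $\var F_i\lesssim1/n$ and $q\lesssim1/(n\tau^2)$. Then at low frequencies $\hat P=\hat Qe^\Lambda$, where
\[\Lambda(z)=\frac v2z^2+O\Big(\frac{m\tau}n|z|^3\Big),\qquad0\le v\lesssim\frac mn.\]
\end{enumerate}
\end{lemma}
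\begin{proof}
Put $g_i=\hat V_i(z)\hat U_i(-z)$, $h_i=\hat U_i(z)\hat U_i(-z)$ and $\omega_i=\int\langle y\rangle_u^2\,F_i\bar F_i(dy)$. Since $U_i\bar U_i$ is symmetric, $|h_i-1|\lesssim\omega_i$. By the Cauchy--Schwarz inequality, $q_i|g_i-1|^2\lesssim\omega_i$. Therefore
\[\hat F_i-\hat H_i=q_i\hat V_i(1-h_i)+O(q_i^2|g_i-1|^2)=O(q\omega_i).\]
Replace the factors $F_i$ by $H_i$ one at a time. At each step the product of the remaining factors, once centred, has a transform bounded by $Ce^{-c\rho}$. This follows from Lemma \ref{lemma:tilt}, because omitting a factor lowers $\rho$ by at most one. As $\sum_i\omega_i\lesssim1+\rho$, part (1) follows, using \eqref{eq:planch} for the last assertion.

For (2), the function
\[\Lambda=\sum_i\Big(\log\big(1+q_i(g_i/h_i-1)\big)-q_i(g_i-1)\Big)\]
is analytic on the complex disc of radius $4c_0/\tau$. On this disc $|h_i-1|\lesssim1/(n\tau^2)$, so the $i$th term is $O(q_i|h_i-1|+q_i^2)$ and $|\Lambda|\lesssim m/(n\tau^2)$. Since the means agree, $\Lambda(0)=\Lambda'(0)=0$, and Cauchy's estimates give the expansion. Finally, $v=\var Q-\var P=\sum_i\big(2q_i\var U_i+q_i^2(\int x\,d(V_i-U_i))^2\big)\ge0$.
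\end{proof}

\subsection{Removing one dyadic layer}

When many summands take rare values, the excess variance $v$ has to be removed without changing the behaviour at high frequencies. This is the purpose of the following result.

\begin{proposition}\label{prop:layer}
In the setting of \eqref{eq:PQ}, let $n^{-5/12}\le\tau\le n^{-1/6}$. Suppose that $U_i$ is carried by $[-\tau,\tau]$ and $V_i$ by $\{\tau\le|x|\le2\tau\}$, and that
\[\int x^2F_i(dx)\lesssim\frac1n,\qquad\sum_i\int x^2F_i(dx)\lesssim1,\qquad\sum_i\var U_i\gtrsim1.\]
Then there is $D\in\D$ such that
\[\Wi_p\Big(P,D\prod_iU_i\Big)^p\lesssim\tau^{p-1}\varepsilon(\tau),\qquad\varepsilon(\tau)=\tau^{2/5}n^{-3/5}+\frac1{n\tau}.\]
\end{proposition}
\begin{proof}
We have $q\lesssim1/(n\tau^2)$, $m\lesssim\tau^{-2}$ and $\varepsilon(\tau)\lesssim\tau$. By Lemma \ref{lemma:quantile} it suffices to find a $C\tau$-fine law $Q'=D\prod_iU_i$, with the mean of $P$ and variance of order one, such that $\|P-Q'\|\lesssim\varepsilon(\tau)$.

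Use Lemma \ref{lemma:rare}(2) at low frequencies, and Lemma \ref{lemma:rare}(1) with \eqref{eq:high} at high frequencies. Then \eqref{eq:planch} gives $\|P-Q\|\lesssim m/n+q\tau$. If $m\le(n\tau)^{2/5}$, we can take $Q'=Q$. From now on let $m>(n\tau)^{2/5}\geq n^{7/30}$.

\emph{Step 1: short pieces of the Lévy measure.} By Chebyshev's inequality $U_i(|x|>\tau/2)\le\frac12$. Hence $\nu$ gives mass at least $m/4$ to one of the intervals $\pm[\tau/2,3\tau]$. Cutting at quantiles, we extract from this part of $\nu$ measures $4W_1,\dots,4W_J$, $J=\lfloor m/16\rfloor$, where the $W_j$ are probability measures carried by intervals with disjoint interiors. Let $\ell$ be a median of the lengths of these intervals, so that $\ell\lesssim\tau/m$. We claim that, for every fixed $c>0$,
\begin{equation}\label{eq:kesten}
\int e^{-c\rho(u)}\min(\ell,|z|^{-1})^2\,du\lesssim\frac{\tau^2}{m^2}.
\end{equation}

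Assume $\ell>0$, and let $W$ be the average of those $W_j$ whose intervals have length at least $\ell$. An interval of length $\ell$ meets at most three of them, so $\mathcal C(W,\ell)\lesssim1/m$. Let $H$ be the symmetric compound Poisson law with characteristic function $e^{-c\rho}$. By \eqref{eq:esseen}, $\mathcal C(H,\tau)\lesssim\tau$. Since $W$ is carried by an interval of length $3\tau$,
\[\mathcal C(HW\bar W,\ell)\le\mathcal C(HW,\ell)\le\mathcal C(W,\ell)\,\mathcal C(H,3\tau+\ell)\lesssim\tau/m.\]
Consequently,
\[\int e^{-c\rho}|\hat W(u)|^2\frac{2\ell^2}{1+\ell^2u^2}\,du=2\pi\ell\int e^{-|x|/\ell}\,HW\bar W(dx)\lesssim\frac{\ell\tau}m.\]
Because $mW\lesssim\Pi_P$, we have $|\hat W(u)|\ge\frac12$ whenever $\rho(u)\le c'm$, for a small constant $c'$. The other frequencies contribute $O(\ell e^{-cc'm})=O(\ell\tau/m)$ to \eqref{eq:kesten}. This proves the claim.

The $W_j$ whose intervals have length at most $\ell$ form a part of $\nu$ of mass $\asymp m$. Apply Markov's inequality on this part, using Lemma \ref{lemma:max}, \eqref{eq:kesten} and $\int\langle x\rangle_u^2\,\nu(dx)\lesssim1+\rho(u)$. We find that at least $J/4$ of these short intervals contain a point $x_j$ with
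\begin{equation}\label{eq:anchor}
\Gamma(x_j)\lesssim\frac1m,\qquad\int e^{-c\rho(u)}\langle x_j\rangle_u^2\min(\ell,|z|^{-1})^2\,du\lesssim\frac{\tau^2}{m^3}.
\end{equation}
Put $k=1+\lfloor6v/\tau^2\rfloor$. Then $k\lesssim1+m/(n\tau^2)$, so $k\le J/4$. After relabelling, \eqref{eq:anchor} holds for $j=1,\dots,k$.

\emph{Step 2: construction of $D$.} Let $r_j=v/(kx_j^2)\le\frac23$ and $b_j=1+r_j/2$. Define $D=\delta_{x_1+\dots+x_k}\,e(\nu')$, where
\[\nu'=\nu+\sum_{j=1}^k\Big(b_jW_j\delta_{-x_j}-b_jW_j+\Big(\frac13-\frac{r_j}2\Big)\delta_{-x_j}+\frac16\delta_{2x_j}\Big).\]
Since $b_j\le2$, we have $\nu'\ge\nu/2$. Thus $D\in\D$, and $Q'=D\prod_iU_i$ is $C\tau$-fine with $\rho_{Q'}\gtrsim\rho$ and variance of order one. A direct calculation gives $\hat Q'=\hat Qe^R$, with
\[R(z)=\sum_{j=1}^k\Big(A(zx_j)+r_j(1-\cos zx_j)-T_j(z)\Big),\]
where
\begin{align*}
A(w)&=iw-(e^{iw}-1)+\tfrac13(e^{-iw}-1)+\tfrac16(e^{2iw}-1),\\
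T_j(z)&=b_j(e^{izx_j}-1)\int(e^{iz(y-x_j)}-1)\,W_j(dy).
\end{align*}
The function $A$ has a zero of order four at the origin, and $A(w+2\pi)=A(w)+2\pi i$. In particular $R'(0)=0$, so the mean is unchanged.

\emph{Step 3: the error.} We have $|T_j(z)|\lesssim\langle x_j\rangle_u\min(\ell|z|,1)$. By \eqref{eq:anchor} and Minkowski's inequality, the terms $T_j$ contribute $O(k\tau m^{-3/2})$ to the square root of the right side of \eqref{eq:planch}.

At low frequencies, the quadratic terms of $\Lambda$ and $R$ cancel because $\sum_jr_jx_j^2=v$. Hence
\[|\Lambda-R|\lesssim\Big(\frac{m\tau}n+k\tau^4\Big)|z|^4+\sum_j|T_j|.\]
By \eqref{eq:exp}, the first term contributes $O(1/(n\tau)+\tau^4)$.

At high frequencies we use $E_{P,Q'}\le E_{P,Q}+E_{Q,Q'}$. The first summand contributes $O(q\tau)$, as before. For the second, reduce $zx_j$ modulo $2\pi$. By \eqref{eq:anchor} the result has modulus $\lesssim\langle x_j\rangle_u\lesssim m^{-1/2}\Theta(u)$. Since $\sum_jr_j\lesssim m/(n\tau^2)$,
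\[\dist(R,2\pi i\Z)\lesssim\Big(\frac1{m^2}+\frac1{n\tau^2}\Big)\Theta(u)^4+\sum_j|T_j|.\]
By \eqref{eq:exp} and \eqref{eq:high}, the first term contributes $O(\tau m^{-2}+1/(n\tau))$.

Adding up, and using $m\lesssim\tau^{-2}$, we obtain
\[\|P-Q'\|\lesssim\tau m^{-3/2}+\frac1{n\tau}\lesssim\varepsilon(\tau).\qedhere\]
\end{proof}

\subsection{The smallest values}

For very small i.i.d. summands the whole sum can be replaced at once.

\begin{proposition}\label{prop:core}
Let $\tau=n^{-1/3}$, and let $F$ be carried by $[-\tau,\tau]$ with $\var F\gtrsim1/n$ and $\int x^2F(dx)\lesssim1/n$. Then $\Delta_p(F^n)\lesssim n^{-\gamma(p)}$.
\end{proposition}
\begin{proof}
\emph{Step 1: discretisation.} Divide $[-\tau,\tau]$ into cells of length at most $h=n^{-2/3}$, using $O(n^{1/3})$ cells. For independent $X_i\sim F$ write $X_i=Y_i+\xi_i$, where $Y_i$ is the conditional mean of $X_i$ given its cell. By Theorem \ref{teo:rio}, conditionally on the $Y_i$, the sum $\sum_i\xi_i$ is within $O(h)$ of $\No(0,h^2\Sigma)$ in $\Wi_p$. Here $\Sigma=h^{-2}\sum_i\var(\xi_i|Y_i)$ is a sum of i.i.d. variables with values in $[0,1]$. Rosenthal's inequality and
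\[|\sqrt\Sigma-\sqrt{\E\Sigma}|\le1+|\Sigma-\E\Sigma|/\sqrt{1\vee\E\Sigma}\]
give $\|\sqrt\Sigma-\sqrt{\E\Sigma}\|_{L^p}\lesssim1$. Thus $\sum_iX_i$ is within $O(h)$ of $\sum_iY_i$ plus an independent Gaussian variable. Also $\var Y_1\ge\var F-h^2$. By \eqref{eq:peel} we may assume that $F$ consists of $O(n^{1/3})$ atoms.

\emph{Step 2: selection of atoms.} Let $P=F^n$. Lemma \ref{lemma:max} gives $\int\Gamma\,d(F\bar F)\lesssim1/n$, so there is an atom $x_0$ with $\int\Gamma(x-x_0)F(dx)\lesssim1/n$. Fix a large constant $C_1$, and call an atom $x$ good if
\[nF(\{x\})\ge8\qquad\text{and}\qquad\Gamma(x-x_0)\le C_1n^{-2/3}.\]
Write $F=(1-q)U+qV$, where $U$ is $F$ conditioned on the good atoms. Then $q\lesssim n^{-1/3}/C_1+n^{-2/3}$. Since $\var F\le\var U+4q\tau^2$, we have $n\var U\asymp1$ when $C_1$ is large enough. Lemma \ref{lemma:rare} applies to $Q=U^ne(\nu)$, with $m=nq$ and $v\lesssim n^{-1/3}$.

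\emph{Step 3: replacing $U^n$.} Write $U=\sum_xp_x\delta_x$. Choose integers $n_x$ with $\sum_xn_x=n$ such that $a_x=np_x-n_x\in[-1,1]$. Let $\kappa_1,\kappa_2,\kappa_3$ be the first three cumulants of $U^n$, let $\theta\in\{-1,1\}$ be the sign of $\kappa_3$, and let $Z,Z'\sim U$ be independent. Put
\[t_2=\frac{|\kappa_3|}{4n\E|Z-Z'|^3}\le\frac14,\qquad t_1=1-t_2-\frac v{\kappa_2}\ge\frac12,\]
and
\[B(w)=\frac{e^{9iw}-1+9(e^{-iw}-1)}{90}=-\frac{w^2}2-\frac{8iw^3}6+O(|w|^4).\]
Define
\begin{align*}
\psi(z)=iz\sum_xn_xx&+\frac12\sum_{x,y}\big(t_1np_xp_y+a_xp_y-a_yp_x\big)(e^{iz(x-y)}-1)\\
&+\frac{t_2n}2\sum_{x,y}p_xp_y\,B(\theta z|x-y|).
\end{align*}
Since $np_x\ge8$, each coefficient $t_1np_xp_y+a_xp_y-a_yp_x$ is at least $np_xp_y/4$. Hence $e^\psi$ is the transform of some $D\in\D$. The law $Q'=De(\nu)$ is infinitely divisible and $C\tau$-fine, with variance of order one and $\rho_{Q'}\gtrsim\rho=\rho_P$.

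Using $\sum_xa_x=0$, we find that $D$ has mean $\kappa_1$ and variance $\kappa_2-v$. Its third cumulant is $\kappa_3+O(\tau^3\sum_x|a_x|)=\kappa_3+O(n^{-2/3})$. At low frequencies, the fourth-order Taylor remainders of $\psi$ and of $n\log\hat U$ are $O(\tau^2|z|^4)$. So $\psi-n\log\hat U=vz^2/2+O(n^{-2/3}|z|^4)$. Comparison with $\Lambda$ in Lemma \ref{lemma:rare}(2) gives
\begin{equation}\label{eq:corelow}
E_{P,Q'}(z)\lesssim n^{-2/3}|z|^4e^{-cu^2}\qquad\text{at low frequencies}.
\end{equation}

Now let $u$ be a high frequency. For a good atom $x$, let $w_x$ be $z(x-x_0)$ reduced modulo $2\pi$, so that $|w_x|\lesssim\eta:=n^{-1/3}\Theta(u)$. Suppose first that $\eta$ is smaller than a suitable constant. Put $w=w_Z$ and $w'=w_{Z'}$. Then $n\E|w-w'|^2\lesssim1+\rho$ and $n\E|w-w'|^3\lesssim\eta(1+\rho)$. Taylor expansion gives, modulo $2\pi i$,
\begin{align*}
n\log\hat U(z)&\equiv inzx_0+in\E w-\tfrac n4\E(w-w')^2+O(\eta(1+\rho)),\\
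\psi(z)&\equiv inzx_0+i\sum_x(n_x+a_x)w_x-\tfrac n4(t_1+t_2)\E(w-w')^2+O(\eta(1+\rho)).
\end{align*}
In the second line we used that the $n_x$ are integers, that $B$ is $2\pi$-periodic, and that the antisymmetric coefficients $a_xp_y-a_yp_x$ do not contribute to the quadratic term. The linear terms of the two lines coincide, and $1-t_1-t_2\lesssim n^{-1/3}$. By \eqref{eq:exp}, $E_{Q,Q'}\lesssim\eta e^{-c\rho}$. If $\eta$ is not small, the same bound follows from Lemma \ref{lemma:tilt} alone. Together with Lemma \ref{lemma:rare}(1), this shows that
\begin{equation}\label{eq:corehigh}
E_{P,Q'}(z)\lesssim n^{-1/3}\Theta(u)e^{-c\rho(u)}\qquad\text{at high frequencies}.
\end{equation}

By \eqref{eq:planch}, \eqref{eq:high}, \eqref{eq:corelow} and \eqref{eq:corehigh}, we have $\|P-Q'\|\lesssim n^{-2/3}$. Lemma \ref{lemma:quantile} now gives $\Wi_p(P,Q')^p\lesssim\tau^{p-1}n^{-2/3}\le n^{-p\gamma(p)}$.
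\end{proof}

\section{Wasserstein distances to the infinitely divisible laws}

\subsection{First main result}

\begin{theorem}\label{teo:iid}
For every $p\in[1,\infty)$ there are constants $c_p,C_p>0$ such that for all $n\geq1$
\[c_pn^{-\gamma(p)}\le\sup_F\frac{\Delta_p(F^n)}{M_p(F^n)}\le C_pn^{-\gamma(p)},\qquad\gamma(p)=\min\Big\{\frac16+\frac1{2p},\frac1p\Big\}.\]
The supremum is taken over all non-degenerate laws with a finite $p$th moment.
\end{theorem}

\begin{remark}
If $F$ has variance $\sigma^2$ and $p\le2$, then $\Delta_p(F^n)\lesssim\sigma n^{1/3-1/(2p)}$. For $p<3/2$ the \emph{unnormalised} sums therefore approach $\D$, uniformly over all laws of a given variance. For instance, $\Delta_1(F^n)\lesssim\sigma n^{-1/6}$. By contrast, the distance from $F^n$ to the Gaussian laws stays bounded away from zero for every non-degenerate lattice law $F$.
\end{remark}

The proof needs two more lemmas. The first provides a convenient scale and is standard; compare \cite{Kla}. Let $\varphi(x)=x^2$ for $|x|\le1$ and $\varphi(x)=|x|^p$ for $|x|>1$. For $X\sim F$ define $s_n(F)$ by
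\[n\,\E\varphi\Big(\frac{X-\E X}{s_n(F)}\Big)=1.\]

\begin{lemma}\label{lemma:scale}
$s_n(F)\lesssim M_p(F^n)\lesssim ns_n(F)$.
\end{lemma}
\begin{proof}
Let $F$ be centred with $s_n(F)=1$. The upper bound follows from $\E|X|^p\le2$. For the lower bound, the Marcinkiewicz--Zygmund inequality gives $M_p(F^n)^p\gtrsim\E(\sum_iX_i^2)^{p/2}$. If $n\E X^2\I_{|X|\le1}\ge\frac12$, then $\sum_iX_i^2\I_{|X_i|\le1}$ has mean at least $\frac12$ and second moment at most $2$, and the Paley--Zygmund inequality applies. Otherwise, as $\p(|X|>1)\le1/n$,
\[\E\max_i|X_i|^p\ge(1-1/n)^{n-1}n\E|X|^p\I_{|X|>1}\gtrsim1.\qedhere\]
\end{proof}

\begin{lemma}\label{lemma:top}
Let $F=(1-q)U+qV$ with $q\le\frac12$. There is a coupling of $X\sim F$ and $\tilde X\sim U\,e(qV\bar U)$ such that $\E|X-\tilde X|^r\lesssim q\E|X|^r$ for $r\in\{2,p\}$.
\end{lemma}
\begin{proof}
Couple a Bernoulli variable $\xi$ and a Poisson variable $K$, both of mean $q$, so that $K\geq1$ implies $\xi=1$. Then $\E(1+K)^r\I_{\xi\ne K}\lesssim q^2$. With independent $Y_l\sim V$ and $Z_l\sim U$, put
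\[X=\xi Y_1+(1-\xi)Z_0,\qquad\tilde X=Z_0+\sum_{l=1}^K(Y_l-Z_l).\]
The difference is $0$ if $\xi=K=0$, and $Z_1-Z_0$ if $\xi=K=1$. Hence $\E|X-\tilde X|^r\lesssim q\E|Z_0|^r+q^2\E|Y_1|^r\lesssim q\E|X|^r$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{teo:iid}]
Let $F$ be centred with $s_n(F)=1$, and write $\gamma=\gamma(p)$. Splitting atoms if necessary, choose $t>0$ and a measure $F_0\le F$ such that
\[F_0\text{ is carried by }[-t,t],\qquad F-F_0\text{ is carried by }\{|x|\ge t\},\qquad n\int\varphi\,dF_0=\tfrac14.\]
Put $\tau_0=t\vee n^{-1/3}$ and $\tau_j=2^j\tau_0$. Let $U^{(j)}$ be $F$ conditioned on $[-\tau_j,\tau_j]$, with one exception: if $t\ge n^{-1/3}$, let $U^{(0)}$ be the normalisation of $F_0$.

In each case the discarded mass is at most $1/(n\varphi(\tau_0))\le n^{-1/3}$. Since $F$ is centred and $|x|\le n^{1/3}\varphi(x)$ for $|x|\ge\tau_0$, the mean of $U^{(j)}$ is at most $2n^{-2/3}$ in modulus. In particular,
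\begin{equation}\label{eq:nondeg}
n\var U^{(j)}\ge\tfrac18\quad\text{and}\quad n\int x^2\,U^{(j+1)}(dx)\lesssim1\qquad\text{if }\tau_j<1.
\end{equation}
Moreover $U^{(j+1)}=(1-q_j)U^{(j)}+q_jV^{(j)}$, where $V^{(j)}$ is carried by $\{\tau_j\le|x|\le2\tau_j\}$ and $q_j\lesssim1/(n\varphi(\tau_j))$.

Let $J\geq0$ be the first index with $\tau_J\ge T$, where $T=1$ if $p\ge2$ and $T=n^2$ if $p<2$. We pass from $F$ to $U^{(J)}$, and then through $U^{(J-1)},\dots,U^{(0)}$, applying \eqref{eq:peel} to the $n$th powers at each step. There are four kinds of steps.

\emph{(a) From $F$ to $U^{(J)}$.} Apply Lemma \ref{lemma:top} independently to each summand, with $q\le1/(nT^p)$. The differences $X-\tilde X$ are centred. If $p\ge2$, Rosenthal's inequality bounds the $p$th power of the error by a multiple of
\[(qn\E X^2)^{p/2}+qn\E|X|^p\lesssim1/n.\]
If $p<2$, the triangle inequality bounds the error by a multiple of $nq^{1/p}\le1/n$.

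\emph{(b) Layers with $1\le\tau_j<T$.} These occur only if $p<2$, and there are $O(\log n)$ of them. After division by $\tau_j$, the law $(U^{(j+1)})^n$ has variance $\lesssim\tau_j^{-p}\le1$. By Lemma \ref{lemma:rare}(1) and the first part of Lemma \ref{lemma:quantile}, the $p$th power of the error is $\lesssim\tau_j^pq_j\lesssim1/n$. The total error is $O(n^{-1/p}\log n)$, which is $O(n^{-\gamma})$ because $\gamma<1/p$.

\emph{(c) Layers with $n^{-1/6}<\tau_j<1$.} Put
\[\beta_j=n\int_{|x|\le2\tau_j}|x|^3F(dx),\qquad\alpha_j=\beta_j/\tau_j+\tau_j.\]
Summing geometric series under the integral gives $\sum_j\alpha_j\lesssim1$. Also $q_j\lesssim\alpha_j/(n\tau_j^2)$ and $q_j\lesssim\tau_j^2$. The two laws in \eqref{eq:PQ} satisfy $\beta_P,\beta_Q\lesssim\beta_j$. By Lemma \ref{lemma:rare}(1), Lemma \ref{lemma:quantile} and \eqref{eq:nondeg}, the $p$th power of the error is at most a multiple of
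\[(\beta_j+\tau_j^2)^{p-1}q_j\lesssim\alpha_j^p\,\frac{\tau_j^{p-3}}n\le\alpha_j^p\max\big(n^{-(p+3)/6},n^{-1}\big)=\alpha_j^pn^{-p\gamma}.\]
The total error is $O(n^{-\gamma})$.

\emph{(d) Layers with $n^{-1/3}\le\tau_j\le n^{-1/6}$.} Proposition \ref{prop:layer} applies by \eqref{eq:nondeg}. Both terms of $\varepsilon(\tau_j)$ are geometric sequences bounded by $n^{-2/3}$ in this range. The total error is therefore
\[\lesssim\big(n^{-(p-1)/6}n^{-2/3}\big)^{1/p}\le n^{-\gamma}.\]

We have shown that
\begin{equation}\label{eq:rec}
\Delta_p(F^n)\le Cn^{-\gamma}+\Delta_p\big((U^{(0)})^n\big).
\end{equation}
If $t<n^{-1/3}$, the last term is $O(n^{-\gamma})$ by Proposition \ref{prop:core}. Otherwise let $\mu$ be the mean of $U^{(0)}$. For small $\mu$ we have $\varphi(x-\mu)\le\frac32\varphi(x)+C\mu^2$, so that $n\int\varphi(x-\mu)U^{(0)}(dx)\le\frac12$. As $\varphi(\lambda x)\le\lambda^{p\vee2}\varphi(x)$ for $\lambda\ge1$, it follows that
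\[s_n(U^{(0)})\le\theta:=2^{-1/(p\vee2)}<1.\]
Let $A_n=\sup_F\Delta_p(F^n)/s_n(F)$, which is finite by Lemma \ref{lemma:scale}. In both cases \eqref{eq:rec} and homogeneity give $A_n\le Cn^{-\gamma}+\theta A_n$. Thus $A_n\lesssim n^{-\gamma}$, and Lemma \ref{lemma:scale} completes the proof.
\end{proof}

\subsection{Second main result}

\begin{theorem}\label{teo:array}
There is an absolute constant $C$ such that for all laws $F_1,\dots,F_N$ with $\var F_i\le\sigma^2$ and $s^2=\sum_i\var F_i$,
\[\Delta_2(F_1\cdots F_N)\le Cs^{1/6}\sigma^{5/6}.\]
The reverse inequality, with another constant, holds for suitable identical factors and every $N$.
\end{theorem}
\begin{proof}
If $s/\sigma$ is bounded by a constant, use $\Delta_2\le s$. Otherwise centre the $F_i$, normalise $s=1$ and put $n=\sigma^{-2}$. Lemma \ref{lemma:rare} and Proposition \ref{prop:layer} do not require $n$ to be an integer or to equal $N$.

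Truncate all $F_i$ at a common level $t$, splitting atoms if necessary, so that the inner parts carry total second moment $\frac14$. Put $\tau_0=t\vee n^{-5/12}$, and define $\tau_j$ and $U_i^{(j)}$ as in the previous proof. Each $F_i$ loses mass at most $n^{-1/6}$. By the Cauchy--Schwarz inequality, the squared means of the $U_i^{(j)}$ sum to at most $4n^{-1/6}$. Hence $\sum_i\var U_i^{(j)}\ge\frac18$.

The errors are now as follows. Passing to the first level $\tau_J\ge1$ costs $O(n^{-1/2})$, by Lemma \ref{lemma:top}. A layer with $n^{-1/6}<\tau_j<1$ has $q\lesssim1/(n\tau_j^2)$, and costs $O((n\tau_j)^{-1/2})$ by Lemmas \ref{lemma:rare}(1) and \ref{lemma:quantile}. These costs sum to $O(n^{-5/12})$. By Proposition \ref{prop:layer}, the remaining layers cost at most a multiple of
\[\sum_{n^{-5/12}\le\tau_j\le n^{-1/6}}\big(\tau_j^{7/5}n^{-3/5}+n^{-1}\big)^{1/2}\lesssim n^{-5/12}.\]
In the original units we have thus obtained
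\[\Delta_2\Big(\prod_iF_i\Big)\le Cs^{1/6}\sigma^{5/6}+\Delta_2\Big(\prod_iU_i^{(0)}\Big).\]
If $t<n^{-5/12}$, Theorem \ref{teo:rio} bounds the last term by $Csn^{-5/12}=Cs^{1/6}\sigma^{5/6}$. Otherwise the $U_i^{(0)}$ form an array with parameters $s'\le0.6s$ and $\sigma'=1.01\sigma$, and we repeat the argument. At each repetition $s^{1/6}\sigma^{5/6}$ is multiplied by at most $0.93$ and $s/\sigma$ by at most $0.6$. The procedure therefore stops, and the errors form a geometric series.

The last assertion is the lower bound of Theorem \ref{teo:iid} for $p=2$, which is proved next.
\end{proof}

\subsection{Lower bounds}

The competing laws need not be supported on a lattice. This matters for $p>1$, where displacements by less than one lattice step are cheap.

\begin{proposition}\label{prop:lower}
Let $1\le m\le n^{1/3}$, and let $P$ be the binomial law with parameters $n$ and $q=m/n$. For all sufficiently large $n$,
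\[\Delta_p(P)^p\gtrsim m^{3/2}/n.\]
\end{proposition}
\begin{proof}
Let $X$ be a Lévy process and put $\delta=\Wi_p(P,X_1)^p$. We may assume that $\delta$ is smaller than a constant of our choice. Construct $S\sim P$ on the same space as $X$, with $\E|S-X_1|^p=\delta$.

\emph{Step 1: reduction to the lattice.} Let $Y$ be the compound Poisson process obtained by rounding each jump of $X$ to a nearest integer. Then $Z=X-Y$ is a Lévy process with jumps in $[-\frac12,\frac12]$, and $\dist(Z_1,\Z)\le|S-X_1|$. Since $1-\cos2\pi y\ge8y^2$ for $|y|\le\frac12$,
\[1-2\pi\delta^{1/p}\le|\E e^{2\pi iZ_1}|\le e^{-8\var Z_1}.\]
So $\var Z_1$ is small, and $\E Z_1$ is close to an integer $k$. Put $Z'_t=Z_t-kt$.

Let $\Omega_0$ be the event that $Z'$ leaves $[-\frac18,\frac18]$ by time one. At the exit time $|Z'|\in[\frac18,\frac58]$. With conditional probability at least $\frac12$, the remaining increment is at most $\frac1{16}$ in modulus, and then $\dist(Z_1,\Z)\ge\frac1{16}$. Hence $\p(\Omega_0)\lesssim\delta$. The strong Markov property also gives $\E|Z_1'|\I_{\Omega_0}\lesssim\delta$.

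The integer $S-Y_1-k$ equals $S-X_1+Z_1'$. Outside $\Omega_0$ its modulus is $\lesssim|S-X_1|^p$, and on $\Omega_0$ it is at most $1+|S-X_1|^p+|Z'_1|$. Therefore
\[\Wi_1(P,Y_1+k)\lesssim\delta.\]

\emph{Step 2: two trigonometric test functions.} The exponents of $Y_1+k$ and of $P$ are
\[\psi(u)=iku+\sum_{j\in\Z}\lambda_j(e^{iju}-1),\quad\lambda_j\ge0,\qquad\psi_P(u)=n\log(1+q(e^{iu}-1)).\]
Let $h=2\pi/\lceil8\sqrt m\rceil$. For $|u|\le2h$ we have $|\hat P(u)|\gtrsim1$, and the two characteristic functions differ by $O(\delta h)$. By continuity of the exponents,
\begin{equation}\label{eq:psi}
|\psi(u)-\psi_P(u)|\lesssim\delta h\qquad\text{for }|u|\le2h.
\end{equation}
Consider
\[K(x)=\frac4{h^2}\sin\frac{hx}2\sin\frac{h(x-1)}2=\frac2{h^2}\Big(\cos\frac h2-\cos h\big(x-\tfrac12\big)\Big).\]
Since $2\pi/h$ is an integer and $h\le\pi/4$, at every integer $j$ either $K(j)=0$ or $K(j)\ge K(2)\ge1$. Thus $0\le K\le K^2$ on $\Z$. Moreover $K(0)=K(1)=0$, $K(j)\le j^2$ for $j\geq0$, and $-1\le K'(0)\le-0.9$.

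For $T\in\{K,K^2\}$ write $T(x)=\sum_uc_ue^{iux}$, with $u\in\{0,\pm h,\pm2h\}$. Then
\[\sum_uc_u\psi(u)=kT'(0)+\sum_j\lambda_jT(j),\qquad\sum_uc_u\psi_P(u)=n\sum_{r\ge2}\frac{(-1)^{r-1}q^r}r\nabla^rT(0),\]
where $\nabla$ is the forward difference. We have $|\nabla^rT(0)|\le2^rr^4$ and $\nabla^2K(0)=K(2)\geq1$. So the second expression is $O(nq^2)$ for both choices of $T$, and is at most $-nq^2/3$ for $T=K$. The coefficients of $K$ are $O(h^{-2})$ and those of $K^2$ are $O(h^{-4})$. With $a=\sum_j\lambda_jK(j)\ge0$, the bound \eqref{eq:psi} yields
\begin{gather}
-Cnq^2-C\delta/h\le a+kK'(0)\le-nq^2/3+C\delta/h,\label{eq:K1}\\
a\le\sum_j\lambda_jK(j)^2\le Cnq^2+C\delta/h^3.\label{eq:K2}
\end{gather}

Suppose that $\delta\le c\min(hnq^2,h^3)$ for a small constant $c$, and recall that $nq^2\le n^{-1/3}$. The upper bound in \eqref{eq:K1} forces $k>0$, hence $k\ge1$. The lower bound then gives $a\ge\frac12$, which contradicts \eqref{eq:K2}. Consequently
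\[\delta\gtrsim\min(hnq^2,h^3)\asymp\min(m^{3/2}/n,\,m^{-3/2})=m^{3/2}/n.\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{teo:iid}]
In Proposition \ref{prop:lower} we have $M_p(P)\lesssim\sqrt m$, so
\[\Delta_p(P)/M_p(P)\gtrsim(m^{3/2}/n)^{1/p}m^{-1/2}.\]
The choices $m=n^{1/3}$ and $m=1$ give $n^{-1/6-1/(2p)}$ and $n^{-1/p}$, respectively. For the finitely many remaining $n$, it suffices to note that a non-degenerate binomial law does not belong to the weakly closed class $\D$.
\end{proof}

\end{document}
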